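# Separating Entov–Polterovich quasimorphisms via divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field factor of the quantum cohomology of a Fano manifold $X$ gives a homogeneous quasimorphism on $\widetilde{\mathrm{Ham}}(X)$, and Galois conjugate factors give the same one. We prove a partial converse. Suppose that $\dim_{\mathbb C}X\ge3$ and that $X$ has a smooth ample divisor $\Sigma$ with $-K_X-\Sigma$ ample. Then factors on which $\Sigma$ has non-conjugate eigenvalues give linearly independent quasimorphisms. Kawamoto's theorem on quadrics is the case of one zero and one non-zero eigenvalue. The proof needs no Lagrangian submanifold of $X$ with non-zero Floer homology.

## 1 Introduction and overview of the results

### 1.1 Quasimorphisms and Hofer geometry

Let $X$ be a Fano manifold of complex dimension $n$ and minimal Chern number $N$, with a Kähler form $\omega$ in the class $c_1(X)$. Put
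$$QH(X)=H^{\rm ev}(X;\mathbb C)\otimes\mathbb C((t)),\qquad \deg t=2N .$$
We call the unit $e$ of a field factor of $QH(X)$ a *field idempotent*. Entov and Polterovich [EP03] attach to it a homogeneous quasimorphism $\zeta_e:\widetilde{\mathrm{Ham}}(X)\to\mathbb R$. These maps are Hofer Lipschitz, so linearly independent ones detect independent directions in Hofer geometry.

Floer complexes are defined over $\mathbb Q$. Hence $\zeta_e=\zeta_{e'}$ whenever an automorphism of $\mathbb C$ carries $e$ to $e'$.

**Question 1.1.1.** Do these equalities generate all linear relations among the $\zeta_e$?

The quadric $Q^n$ has two field idempotents $e_\pm$. The inequality $\zeta_{e_+}\ne\zeta_{e_-}$ is due to Eliashberg–Polterovich for $n=2$ [ElP], and to Kawamoto for $n=4$ [Kaw22] and then for all $n$ [Kaw, Theorem A]. The last paper also treats some del Pezzo surfaces. These proofs exhibit disjoint Lagrangians with non-zero Floer homology. Alizadeh–Atallah–Cant–Shang [AACS] show that the spectral diameter is finite for $Gr(2,p)$, $p$ prime, and infinite for $Gr(2k,2l)$.

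Further quasimorphisms and quasi-flats arise from bulk deformations [FOOO19], and from integral, finite or $p$-adic coefficients [KS, JK, Sun]. Here we keep the undeformed theory over $\mathbb C$.

### 1.2 Main result

We assume throughout:

> $n\ge3$, and $\Sigma\subset X$ is a smooth ample divisor such that $-K_X-\Sigma$ is ample.

Let $\sigma=PD[\Sigma]$. For each field idempotent $e$ there is an algebraic number $z(e)$ with
$$\sigma^{*N}*e=z(e)\,t\,e .$$

**Theorem A.** *Let $e_1,\dots,e_d$ be field idempotents such that no two of the numbers $z(e_i)$ are conjugate over $\mathbb Q$. Then $\zeta_{e_1},\dots,\zeta_{e_d}$ are linearly independent on $\widetilde{\mathrm{Ham}}(X)$.*

**Remark 1.2.1.**

1. For a hyperplane section of $Q^n$ one has $z(e_+)=4$ and $z(e_-)=0$. This recovers [Kaw, Theorem A] for $n\ge3$. The main new point is the separation of non-zero eigenvalues from each other.
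2. A divisor $\Sigma$ as above exists on every flag manifold $G/P$. It also exists on every Fano manifold of index at least two whose fundamental linear system has a smooth member.
3. We do not settle Question 1.1.1 in full. Theorem A says nothing about manifolds without such a divisor, or about non-conjugate idempotents whose eigenvalues are conjugate for every $\Sigma$.

### 1.3 The circle bundle around the divisor

In Section 2.2 we embed a symplectic disc bundle $\{\rho\le r_0\}$ over $\Sigma$ in $X$, with fibres of area $r_0>1$. The circle bundle $Y=\{\rho=1\}$ is also a monotone Lagrangian in $X\times\overline\Sigma$. Write $Y_w$ for this Lagrangian with coefficients of monodromy $w\in\mathbb C^*$ around the fibre.

**Theorem B.** *Let $e$ be a field idempotent.*

1. *If $z(e)\neq0$, there is $w$ with $w^N=z(e)$ and $\mathcal{CO}^0(e\otimes1)\ne0$ in $HF(Y_w)$. In particular $Y\subset X$ is $e$-superheavy.*
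2. *If $z(e)=0$, then $X\setminus\{\rho<r_0\}$ is $e$-superheavy.*

A dichotomy of this kind was predicted in [BSV], and Jo–Kang [JK] compute the relative symplectic cohomology of such circle bundles. For their Floer–Gysin sequences, see [Per, BK].

All idempotents with $z(e)\neq0$ thus share the superheavy set $Y$. To separate them, we attach to each $P\in\mathbb Z[z]$ a Lagrangian disc whose local Floer complex is $\mathbb C\xrightarrow{P(w^N)}\mathbb C$. A Hamiltonian concentrated along this disc lowers a spectral invariant of $Y_w$ when $w^N$ is a simple root of $P$, and has almost no effect when $P(w^N)\ne0$. The idea of localizing Floer theory by discs with prescribed Floer complexes comes from Abouzaid–Seidel [AS] and Lazarev–Sylvan [LS], who invert primes in Weinstein domains.

### 1.4 Applications

**Theorem C.** *Question 1.1.1 has a positive answer in the following cases, and the span of the $\zeta_e$ has the stated dimension.*

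1. *For $Gr(2,k)$ with $k\ge4$: the number of divisors of $k$ greater than $1$.*
2. *For $Gr(k,p)$ with $p$ prime and $2\le k\le p-2$: the number of orbits of the affine group of $\mathbb F_p$ on $k$-element subsets.*

The next statement concerns the questions of Entov–Polterovich–Py and Kapovich–Polterovich discussed in [Kaw].

**Theorem D.** *Suppose that the quantum cohomology of $X$ is semisimple and that the numbers $z(e)$ fall into $d$ conjugacy classes. Then $\mathrm{Ham}(X)$ carries $d-1$ linearly independent homogeneous quasimorphisms which are $C^0$-continuous and Hofer Lipschitz. If $d\ge3$, then $\mathrm{Ham}(X)$ is not quasi-isometric to $\mathbb R$.*

## 2 Preliminaries

### 2.1 Entov–Polterovich quasimorphisms and superheaviness

Our flows satisfy $\dot q=-\partial_pH$, $\dot p=\partial_qH$, and a constant orbit has action $H$. We write $\phi_H$ for the time-one map. The Hamiltonians $H\#G$ and $\overline H$ generate the product and inverse paths.

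For an idempotent $e$, put $\zeta_e(H)=\lim_j c(H^{\#j},e)/j$, where $c$ is the spectral invariant. This functional is monotone, satisfies $\zeta_e(H+a)=\zeta_e(H)+a$, is positively homogeneous on autonomous functions, and vanishes on functions with displaceable support [EP09]. For a field idempotent, $\zeta_e(\overline H)=-\zeta_e(H)$, and the quasimorphism is the restriction of $\zeta_e$ to mean-normalized Hamiltonians. A closed set $Z$ is *$e$-superheavy* if $\zeta_e(H)\le\max_ZH$ for all autonomous $H$.

The grading derivation annihilates idempotents, so a field idempotent has degree zero. The degree zero part of $eQH(X)$ is a finite-dimensional domain over $\mathbb C$, hence equals $\mathbb Ce$. This defines $z(e)$. If $z(e)=0$, then $\sigma*e=0$.

### 2.2 Degeneration to the normal cone and Biran decomposition

Choose $1<r_0<r_1$ with $c_1(X)-r_1\sigma$ ample. Blow up $\Sigma\times\{0\}$ in $X\times\mathbb CP^1$, with exceptional divisor $\mathcal E$. The class $c_1(X)-r_1[\mathcal E]$ is relatively ample. After adding a multiple of the fibre class, we represent it by an $S^1$-invariant Kähler form.

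The central fibre contains the normal bundle $\pi:N_\Sigma\to\Sigma$ as an open set, with moment map $\rho\in[0,r_1)$. Symplectic parallel transport and Moser's argument embed $\{\rho\le r_0\}$ in $(X,\omega)$. The zero section is isotopic to $\Sigma$, and we now call it $\Sigma$. Reduction at $Y=\{\rho=1\}$ gives a Kähler form $\omega_\Sigma$ in the class $(c_1(X)-\sigma)|_\Sigma=c_1(\Sigma)$. Both $X$ and $\Sigma$ are Fano, hence simply connected.

Put $\overline\Sigma=(\Sigma,-\omega_\Sigma)$. Apply Biran's theorem [Bir, Theorem 1.A] to a smooth pluri-anticanonical divisor of $\overline\Sigma$. It gives an isotropic CW-complex $K$ whose complement is a standard disc bundle, with moment map $\rho'$ and fibres of area at most $1$. Let $\widetilde K\subset Y$ be the preimage of $K$. Let $\mathcal G$ be the group, under $\#$, of Hamiltonians on $\overline\Sigma$ vanishing near $K$.

Let $\zeta_\Sigma$ be the asymptotic spectral invariant of the unit of $\overline\Sigma$, with coefficients twisted by any character of $H_2(\Sigma)$.

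**Lemma 2.2.1.**

1. *$\zeta_\Sigma(G)\le0$ for all $G\in\mathcal G$.*
2. *Let $f_1,\dots,f_m\ge0$ be functions whose sum is positive somewhere on each Lagrangian cell of $K$. Then there is a function $f_0\ge0$ in $\mathcal G$ with $\zeta_\Sigma(-\sum_{j=0}^m f_j)<0$.*

*Proof.* (1) This is the index argument of [EP09, BSV]. Bound $G$ above by $h(\rho')\in\mathcal G$, with $h$ convex, non-increasing and $h(1)=0$. For a capped orbit of $jh(\rho')$, the action minus half the mean index is independent of the capping. It is zero for the constant orbits near $K$. For the other orbits, fibre cappings show that it equals
$$j\big(h(\rho')+(1-\rho')h'(\rho')\big)\le jh(1)=0 .$$
The spectral invariant is carried by an orbit of bounded mean index, so it is bounded above independently of $j$.

(2) Let $K'=K\cap\{f_1+\dots+f_m=0\}$. The Lagrangian cells are open in $K$, and $K'$ misses a disc in each. Enlarging these discs by Hamiltonian isotopies moves $K'$ into any neighbourhood of the union of the lower cells. That union is displaceable by general position. So $K'$ has a displaceable neighbourhood.

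Choose $f_0$ so that the zero set of $F=\sum_{j\ge0}f_j$ lies in this neighbourhood. Then $-F\le-\epsilon+F'$ for some $\epsilon>0$ and some $F'$ with displaceable support. ∎

### 2.3 Lagrangian spectral invariants

Embed $Y$ in $M=X\times\overline\Sigma$ by $x\mapsto(x,\pi x)$. The disc bundle $\{\rho\le1\}$ embeds in the same way, and the exact sequence of the resulting triple gives
$$H_2(M,Y)=H_2(X)\oplus\mathbb Z\beta_0 .$$
The fibre disc $\beta_0$ has area $1$ and Maslov index $2$. Thus $Y$ is monotone, and its periods are integers. Since $TY\cong\pi^*T\Sigma\oplus\mathbb R$, it has a relative spin structure with background class pulled back from $\Sigma$.

For $w\in\mathbb C^*$, weight curves by the character $\mathrm{hol}_w$ which is $1$ on $H_2(X)$ and $\pm w$ on $\beta_0$. We choose the sign so that the fibre disc through a point counts as $w$. This defines $Y_w$.

The twisting affects the closed-string theory of $\overline\Sigma$ but not that of $X$. Over a ball in $\Sigma$, it amounts to a spin structure and a local system of monodromy $\pm w$ on $Y$. We write $\widetilde K_w$ for a smooth part of $\widetilde K$ with the induced data.

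Suppose $HF(Y_w)\neq0$, and let $\ell=\ell_w$ be the spectral invariant of its unit. We use the following properties from [LZ]; weighting curves by a character does not affect their proofs. The function $\ell$ is monotone, and
$$\ell(F\#F')\le\ell(F)+\ell(F'),\qquad \ell(F)\le\int_0^1\max_YF_t\,dt .$$
Moreover, if $\mathcal{CO}^0(a)\neq0$, the module inequality bounds $c(\overline F,a)+\ell(F)$ below, independently of $F$.

**Lemma 2.3.1.** *If $e$ is a field idempotent with $\mathcal{CO}^0(e\otimes1)\ne0$ in $HF(Y_w)$, then*
$$\zeta_e(H)\le\ell_w(H\oplus G)+\zeta_\Sigma(\overline G)$$
*for all Hamiltonians $H$ on $X$ and $G$ on $\overline\Sigma$.*

*Proof.* The module inequality and the Künneth inequality show that
$$c(\overline H^{\#j},e)+c(\overline G^{\#j},1)+j\,\ell_w(H\oplus G)$$
is bounded below. Divide by $j$ and let $j\to\infty$. ∎

We regard Hamiltonians on either factor as Hamiltonians on $M$. A Lagrangian $\phi_FY$ is always considered together with $F$, and we put $\ell(\phi_FY,\phi_{F'}Y)=\ell(\overline F\#F')$. This satisfies the triangle inequality and is invariant when the same flow is applied to both arguments.

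For a function $G$ on $\Sigma$, let $\widetilde G$ be a function on $X$ extending $G\circ\pi|_Y$. Since $\widetilde G\oplus(-G)$ vanishes on $Y$,
$$\ell\big(\pm(\widetilde G\oplus(-G))\big)\le0. \tag{2.3.1}$$
Hence $\phi_GY$ and $\phi_{\widetilde G}Y$ are interchangeable as arguments of $\ell$.

### 2.4 Floer homology in short action windows

Write $HF^I(L_0,L_1)$ for Floer homology in an action interval $I$. Actions of intersection points are defined modulo $\mathbb Z$. We use the following standard facts.

**(F1)** Suppose that $\ell(L_0,L_1)<b$, that $H\le0$, and that the continuation map
$$HF^{(a,b)}(L_0,L_1)\to HF^{(a,b)}(L_0,\phi_HL_1)$$
vanishes. Then $\ell(L_0,\phi_HL_1)\le a$, by the exact sequence of the filtration. The case $H=0$ is allowed.

**(F2)** An isolated compact set $Z\subset L_0\cap L_1$ of constant action has a local Floer homology $HF_{\rm loc}$, which depends only on germs and satisfies the Künneth formula. Suppose a sequence of pairs converges smoothly to $(L_0,L_1)$ near $Z$, and its generators in $I$ are exactly those converging to $Z$. Then $HF^I$ is eventually $HF_{\rm loc}$ [Flo89a, Poz].

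**(F3)** If the $L_i$ are locally the graphs of $du_i$ in a cotangent chart, then $HF_{\rm loc}(L_i,L_j)$ is the local Morse homology of $u_j-u_i$. Its coefficients compare the two local systems and spin structures. The product of local groups whose actions add up is the intersection product [Flo89a, FO, Abo].

**(F4)** Let $\Lambda$ be a compact Lagrangian disc whose boundary misses $L_0\cup L_1$. Fix a neighbourhood of $\partial\Lambda$. There is $\hbar>0$, uniform under small perturbations of $L_0$, such that the following are defined in windows shorter than $\hbar$:

- the groups $HF^I(L_0,\Lambda)$ and $HF^I(\Lambda,L_1)$, and their product with values in a window of $HF(L_0,L_1)$;
- the continuation maps from $L_1$ to $\phi_HL_1$, for $H\le0$ constant on the fixed neighbourhood.

Continuation commutes with the product. This is Chekanov's low-energy theory [Che]. One takes $\hbar$ below the area of any bubble, and below the area which the monotonicity lemma assigns to a curve reaching $\partial\Lambda$.

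## 3 Proof of Theorem B

### 3.1 Holomorphic discs

For $\beta\in H_2(M,Y)$, put
$$k(\beta)=\beta\cdot(\Sigma\times\Sigma),\qquad l(\beta)=\mathrm{area}(\beta)-k(\beta).$$
Let $J_0$ be a compatible product almost complex structure on $M$ which is the given complex structure on $\overline\Sigma$ and on the disc bundle.

**Lemma 3.1.1.** *Every $J_0$-holomorphic disc or sphere $(u,v)$ has $k,l\ge0$. If $u$ is non-constant and meets $\Sigma$, then $k\geq1$. If $l=0$, the curve is constant or covers a fibre disc.*

*Proof.* The assertions about $k$ follow from positivity of intersections and ampleness of $\sigma|_\Sigma$. The form $\omega-\pi^*\omega_\Sigma$ vanishes on $Y$ and represents the Thom class of $\{\rho\le1\}$. Hence
$$l=\int_{u^{-1}(X\setminus\{\rho\le1\})}u^*\omega+\int_{u^{-1}\{\rho\le1\}}(\pi u)^*\omega_\Sigma+\mathrm{area}(v).$$
All three terms are non-negative. They vanish together only in the stated cases. ∎

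Fibre discs are regular: their linearized operator is an extension of a constant problem by a line bundle of Maslov index two. By Gromov compactness, the restrictions on $k$ and $l$ persist, in bounded area, for generic $J$ near $J_0$.

### 3.2 Proof of Theorem B (1)

Fix $w\in\mathbb C^*$. Let $R=\mathbb C[U,V]$ with $\deg U=\deg V=2$, and weight curves by $\mathrm{hol}_w\,U^kV^l$. Let $QH_R$ be the resulting even quantum ring of $X$.

Let $C$ be the cohomologically graded pearl complex of $Y$ over $R$ [BC, Zap], with a single generator in each of the degrees $0$ and $2n-1$. The coefficient of the latter generator is a chain map $\int_Y:C\to R$. By choosing cycles, we lift $a\mapsto\mathcal{CO}^0(a\otimes1)$ to an $R$-linear map $\iota$ from $QH_R$ to the cocycles of $C$. We represent the point class $pt$ by a point of $\Sigma$.

The cycle $\Sigma\times\Sigma$ misses $Y$, and the only Maslov two discs meeting it are in the fibre class. Therefore $\mathcal{CO}^0(\sigma\otimes1)=wU$.

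Put $\sigma'=\sigma-wU$, and let $D\in R$ be the determinant of multiplication by $\sigma'$. Modulo $V$, it is a non-zero multiple of a power of $U$. Since $\sigma'$ annihilates $H(C)$, so does $D$. Thus $C[D^{-1}]$ is acyclic, and
$$\Phi(a)=\int_Yd^{-1}\iota(a)\ \in R[D^{-1}]$$
does not depend on the choice of primitive.

**Lemma 3.2.1.** *There is $c\in\mathbb C$ such that, for all $a\in QH_R$,*
$$\Phi(a*\sigma')=\int_Xa*(\pm\sigma+c\,\sigma').$$

*Proof.* The cocycle $\iota(a*\sigma')$ is exact in $C$. So the left side is an $R$-linear map $QH_R\to R$ of degree $2-2n$. By Poincaré duality it equals $\int_Xa*\psi$, where
$$\psi=\psi_2+c_UU+c_VV,\qquad \psi_2\in H^2(X),\quad c_U,c_V\in\mathbb C .$$
In particular $\Phi(pt*\sigma')=c_UU+c_VV$.

We first show that $c_V=0$. Choose $\theta$ with $d\theta=\iota(\sigma')$. A primitive of $\iota(pt*\sigma')$ is the sum of three terms:

- the module action of $pt$ on $\theta$;
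- the associativity homotopy for $pt$ and $\sigma$, with $\sigma$ represented by a cycle missing the chosen point;
- a correction from the chain-level product $pt*\sigma$ to its chosen representative.

Every configuration counted by the first two terms, or by that chain-level product, contains a curve whose $X$-component is non-constant and passes through the chosen point of $\Sigma$. By Lemma 3.1.1 these counts are divisible by $U$. The correction can then be chosen divisible by $U$ as well. Hence $c_V=0$.

Now work modulo $V$, and let $a$ be dual to an integral $2$-cycle $A$. Changing the auxiliary data changes $\Phi(a)$ by a polynomial. Since $\Phi(a)$ has degree $-2$, it is independent of those data. We may therefore compute with $J_0$, for which only fibre discs occur.

Let $\mathbf v$ be the generator of degree $2n-1$, and let $\mathbf f$ be the count of pearl trajectories starting on the fibre circle through $\mathbf v$. A trajectory leaving $\mathbf v$ begins with the disc bounded by that circle, so
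$$d\mathbf v=\pm wU\,\mathbf f .$$
Arrange that $A\cap\{\rho\le1\}$ consists of signed copies of this disc. Constant discs contribute $\pm(A\cdot\Sigma)\mathbf f$ to $\iota(a)$. Non-constant discs meeting $A\times\Sigma$ contribute nothing, because they would yield trajectories from the same circle of expected dimension at most $-2$. Thus
$$\Phi(a)\equiv\pm(wU)^{-1}\int_Xa\sigma \pmod V .$$

Modulo $V$ the quantum product is the cup product. Taking the input $pt$ gives $\Phi(pt)\equiv-c_U/w$; call this number $c$. Taking the input $a$ gives $\int a\psi_2=(c\mp1)\int a\sigma$. Hence $\psi=\mp\sigma+c\sigma'$. ∎

Now let $z(e)\ne0$. At $t=1$, the factor of $e$ splits into copies of $\mathbb C$. Let $b$ be the unit of one of them, and choose $w$ by $\sigma*b=wb$. Then $w^N=z(e)$, and $\int_Xb\neq0$ by Poincaré duality.

Set $V=1$ and pass to $R'=\mathbb C[[U-1]]$, where $D$ remains non-zero. The idempotent $b$ lifts to $R'$, and $\sigma'*b=\lambda b$ with $\lambda$ in the maximal ideal. By Lemma 3.2.1, $\lambda\Phi(b)$ is a unit. So $\Phi(b)\notin R'$, and $b\cdot H(C\otimes R')\ne0$.

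By Nakayama's lemma, this module remains non-zero modulo $U-1$. Its reduction injects into $H(C|_{U=V=1})$, compatibly with the module action. So $b$, and hence $e$, acts non-trivially on $HF(Y_w)$. Superheaviness of $Y$ follows from Lemma 2.3.1 with $G=0$. ∎

### 3.3 Proof of Theorem B (2)

Fix $r<r_0$. Let $\tau$ be a concave function of $\rho$ which equals $\rho$ on $\{\rho\le r\}$, then has slope strictly between $0$ and $1$, and is finally constant. Extend it by that constant to $X$.

For $0<s<1$, neither the flow of $s\tau$ nor its linearization at a critical point has a non-constant orbit of period at most one. After a small autonomous perturbation, the Floer complexes and continuation maps of these functions are therefore the Morse ones, by the usual $S^1$-symmetry argument [Flo89b, FHS]. So $\sigma$ is represented by the top Morse generator on $\Sigma$, at action $0$.

On $\{\rho\le r\}$, the map $\phi_{s\tau}$ is also the time-one map of $-(1-s)\rho$, whose maximum is this generator. Letting $s\to1$, we see that $\sigma$ is represented by a cycle whose leading term is the unit of the local Floer homology of the fixed component $\{\rho\le r\}$ of $\phi_\tau$.

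Let $F=h(\rho)\ge0$ be supported in $\{\rho<r\}$, with $h$ decreasing and strictly convex where it is positive. Multiplication by our cycle is a filtered chain map
$$CF_*(jF)\to CF_{*-2}(jF+\tau).$$
On the local Floer homology of each fixed component in $\{F>0\}$, it is multiplication by the local unit, hence an isomorphism.

In degrees between $2n-4$ and $2n+2$, the remaining fixed components of either Hamiltonian contribute only at actions below a constant $C_0$ independent of $j$. Therefore
$$HF_{2n}^{(C_0,\infty)}(jF)\to HF_{2n-2}^{(C_0,\infty)}(jF+\tau)$$
is an isomorphism. It sends the image of $e$ to the image of $\sigma*e=0$. So $c(jF,e)\le C_0$, and $\zeta_e(F)\le0$.

Such functions $F$ dominate every function compactly supported in $\{\rho<r_0\}$. This proves the assertion. ∎

## 4 Proof of Theorem A

In Sections 4.1–4.4 we fix a point $y_0$ in a Lagrangian cell of $K$ and a polynomial $P\in\mathbb Z[z]$. We use $\ell_w$ only when $HF(Y_w)\neq0$.

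### 4.1 Flattening $Y$ onto the skeleton

Choose Darboux coordinates $(q,p)$ at $y_0$ with $K=\{p=0\}$. Near the fibre over $y_0$, the manifold $X$ has coordinates $(\theta,p_\theta,q,p)$ with $Y=\{p_\theta=0\}$. On the factor $\overline\Sigma$ use $(q',p')=(q,-p)$. Then $M$ is locally a cotangent bundle with zero section $\widetilde K\times K$, and $Y$ is the conormal bundle of $\{q=q'\}$.

Let $G_0\ge0$ be a $C^2$-small function on $\Sigma$ with zero set $K$, equal to $c|p'|^2/2$ near $y_0$. In a smaller chart, $\phi_{\mp G_0}Y$ is the graph of $\pm du$, where $u=|q-q'|^2/2c$.

For small $r$, let $\chi$ be a radially non-increasing cutoff, supported in $\{|q|\le2r\}$, with $\{\chi=1\}=\{|q|\le r\}$. Put
$$u_s=\big(1-s\chi(q)\chi(q'/2)\big)u,\qquad 0\le s\le1 .$$
Wherever $\chi(q)\,d\chi(q'/2)\ne0$ we have $|q|\le|q'|$. Hence
$$(q'-q)\cdot\partial_{q'}u_s\ge2u_s. \tag{4.1.1}$$

Define $Y^\pm$ by continuing the isotopy from $Y$ to $\phi_{\mp G_0}Y$ through the graphs of $\pm du_s$. Put $B=\{|q|<r\}\subset K$, and let $\widetilde B\cong S^1\times B$ be its preimage in $Y$.

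**Lemma 4.1.1.**

1. *Near $\widetilde B\times B$, the Lagrangians $Y^\pm$ coincide with $\widetilde K\times K$. If $(x,y)\in Y^\pm$ and $y\in K$, then $x\in\widetilde K$.*
2. *For a point $(x,y)$ of $Y\cap Y^+$, respectively $Y^-\cap Y^+$, the point $y$ is critical for $G_0$ and the action is $-G_0(y)$, respectively $-2G_0(y)$.*
3. *$\ell(Y^-,Y)\le0$ and $\ell(Y,Y^+)\le0$. For each $\delta>0$ there is an autonomous $G\in\mathcal G$ with*
$$\ell(Y^+,\phi_GY)\le\delta,\qquad \ell(\phi_G^{-1}Y,Y^-)\le\delta .$$

*Proof.* By (4.1.1), if $\partial_{q'}u_1=0$ then $u_1=0$, and hence $du_1=0$. This gives (1) and (2) in the chart. Elsewhere they follow from the smallness of $G_0$.

The isotopy to $Y^+$ is generated by a non-positive Hamiltonian, so $\ell(Y,Y^+)\le0$. Stop this isotopy at $s_0<1$, so close to $1$ that $\ell$ changes by at most $\delta/2$. Up to that time, (4.1.1) shows that the Hamiltonian vanishes where the moving Lagrangian meets $X\times K$.

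By compactness, it has an extension $F$ to $M$ with $F\ge-\delta/4$ on $X\times K$. Then $F\geq G-\delta/2$ for a suitable function $G\le0$ vanishing near $K$, and monotonicity applies. The argument for $Y^-$ is symmetric. ∎

### 4.2 The Lagrangian disc of a polynomial

**Proposition 4.2.1.** *There is an embedded Lagrangian disc $E\subset X$ with the following properties.*

1. *The set $Z=E\cap\widetilde K$ is compact and connected, and lies in $\widetilde B\cap\mathrm{int}\,E$. Near $Z$, the disc is the graph of $dg$ over $\widetilde K$, where $g|_Z=0$ and $|g|=o(|dg|)$ on approaching $Z$.*
2. *If $P(w^N)\ne0$, then $HF_{\rm loc}(E,\widetilde K_w)=0$.*
3. *If $w^N$ is a simple root of $P$, then the intersection product*
$$HF_{\rm loc}(\widetilde K_w,E)\otimes HF_{\rm loc}(E,\widetilde K_w)\to H_*(Z;\mathbb C)\to H_*(\widetilde B;\mathbb C)$$
*is onto.*

*Proof. Step 1: a disc containing a loop of $\widetilde K$.* Take an embedded loop $\gamma\subset\widetilde B$ winding $N$ times around the fibre. Subtracting a sphere of Chern number $N$ from $N$ fibre discs gives a disc in $X$ bounded by $\gamma$, with area and Maslov index zero.

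This disc gives a smooth isotopy of embedded loops, from a small circle inside a Lagrangian disc to $\gamma$, with total swept area zero. We make the swept area zero at every time by inserting a thin coil of compensating area in a symplectic normal plane of a short arc. The isotopy is then Hamiltonian. So $\gamma$ lies in a Lagrangian disc.

The tangent planes of this disc and of $\widetilde K$ along $\gamma$ have equal Maslov indices. The two germs are therefore connected through Lagrangian germs containing $\gamma$. This isotopy is exact, since the germs retract to $\gamma$. We obtain a Lagrangian disc $E_0$ containing a tubular neighbourhood
$$T=S^1\times D^{n-2}\times[-3,3]$$
of $\gamma$ in $\widetilde B$.

The local system on $T$ comparing $E_0$ with $\widetilde K_w$ has monodromy $z=\pm w^{\pm N}$, with signs independent of $w$ and $P$. Reverse the orientation of $S^1$ and replace $P(z)$ by $P(-z)$ if necessary. We may then argue as if $z=w^N$.

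*Step 2: a function on $T$.* Let $(v,s)$ be the coordinates on $D^{n-2}\times[-3,3]$. Modify the function $s$ in the interior of $\{|v|\le1/2\}$ by creating two cancelling pairs $(a_1,b_1)$ and $(a_2,b_2)$ of indices $(1,2)$.

Sliding $b_2$ over $b_1$ along an arc with suitable winding adds any prescribed term $\pm z^ja_1$ to $\partial b_2$. Such arcs exist for all $n\ge3$. For $n=3$, they are chosen in the complement of the two attaching circles, which is an annulus with four holes. We thus arrange
$$\partial b_2=a_2+P(z)a_1 .$$
Rearrange the critical values of $a_2,a_1,b_2,b_1$ to be $-2,-\frac12,\frac12,2$. Call the resulting function $g_0$.

Let $\varphi$ be odd, zero on $[-1,1]$ and strictly convex on $(1,3]$. Let $\varrho$ be zero on $[0,\frac12]$ and strictly convex on $(\frac12,1]$. Put
$$g=\varphi(g_0)+\varrho(|v|)\,g_0,\qquad Z=\{|g_0|\le1,\ |v|\le\tfrac12\}.$$
The critical set of $g$ is $Z\cup\{a_2,b_1\}$. Convexity gives $|g|=o(|dg|)$ near $Z$. Both $Z$ and $T\setminus Z$ are connected, because $g_0$ has no interior local extremum and its level sets are connected.

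Perturbing $g$ by a small multiple of $g_0$ shows that the local Morse complex of $Z$ is
$$\mathbb C\,b_2\xrightarrow{\ P(z)\ }\mathbb C\,a_1 .$$
The complex for $-g$ is its dual. This proves (2).

Suppose $P(z)=0$. The descending and ascending discs of $a_1$ intersect in a point. The descending disc of $b_2$ and the ascending disc of $a_1$ intersect in the weighted sum of the connecting trajectories. This is a $1$-cycle whose winding number around $T$ is $zP'(z)$. It is non-zero at a simple root, which proves (3).

*Step 3: removing other intersections.* Cut $g$ off near $\partial T$ and multiply it by a small positive constant. Replace $T\subset E_0$ by the graph of $dg$. After a perturbation away from $Z$, the resulting disc meets $\widetilde K$ in $Z$ and finitely many other points.

Join those points to the boundary by disjoint arcs avoiding $Z$, and delete thin neighbourhoods of the arcs. What remains is the required disc $E$. ∎

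Fix $0<\varepsilon<1/20$. Identify $E$ with $\{\xi\in\mathbb R^n:|\xi|\le4\}$ in such a way that $Z\subset\{|\xi|<\varepsilon/2\}$. Extend this to Weinstein coordinates $(\xi,\nu)$ in which $\widetilde K$ is the graph of $-dg$ near $Z$.

Let $h$ be smooth, concave and non-decreasing, with $h(s)=s-1$ for $s\le\frac12$ and $h(s)=0$ for $s\ge2$. Let $\vartheta$ be a cutoff supported in $\mathrm{int}\,E$ and equal to $1$ on $\{|\xi|\le3\}$. For small $b>0$ and $0<\eta\le b/10$, put
$$H=b\,\vartheta(\xi)\,h\big(|\nu|_\eta/b\big),\qquad |\nu|_\eta=\sqrt{|\nu|^2+\eta^2}-\eta .$$
Then $-b\le H\le0$, and $H=-b$ on $\{|\xi|\le3,\ \nu=0\}$. The support of $H$ lies in $\{|\nu|\le3b\}$, and its flow satisfies $|\dot\xi|\le1$.

### 4.3 Proof–Part 1: away from the roots

**Proposition 4.3.1.** *Suppose $P(w^N)\ne0$. If $b$ is small, and $\eta$ is small depending on $b$, there is $G\in\mathcal G$ with*
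$$\ell_w(\overline H\oplus G)\le16\varepsilon b .$$

*Proof. Step 1: the limiting intersection.* Consider
$$\mathcal Z=\{(x,x',y):x,x'\in E,\ (x,y)\in Y,\ (x',y)\in Y^+\}.$$
It is the intersection of the Lagrangians $E\times E\times\Delta_\Sigma$ and $Y\times Y^+$ in $\overline M\times M$. Joining $x$ to $x'$ in $E$ assigns to each point an action in $\mathbb R/\mathbb Z$.

By Lemma 4.1.1(1), the part $\mathcal Z_0$ where $y\in K$ is open and closed in $\mathcal Z$, and is a copy of $Z\times Z$. Its action is zero. The remainder $\mathcal Z_1$ is compact, and its set of actions has measure zero by Sard's theorem.

Choose a function $\psi\geq0$ in $\mathcal G$ which equals $1$ near the projection of $\mathcal Z_1$ to $\Sigma$. Replace $Y^+$ by $Y'=\phi_{-s\psi}Y^+$. For small $s>0$, this leaves $\mathcal Z$ unchanged and shifts the actions on $\mathcal Z_1$ by $-s$. We fix $s$ so that none of these actions is zero. By Lemma 4.1.1(2), we may also assume that $Y\cap Y'$ has no action in $(0,\frac12)$.

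*Step 2: generators of small positive action.* A point of $\phi_HY\cap Y'$ is a triple $(x,x',y)$ with $x'=\phi_H(x)$, $(x,y)\in Y$ and $(x',y)\in Y'$. Consider those with action in $(0,2b]$. They have $x\in\mathrm{supp}\,H$. As $b\to0$, they accumulate on points of $\mathcal Z$ of action zero, uniformly in $\eta$. So they accumulate on $\mathcal Z_0$.

For small $b$, it follows that $x$ and $x'$ lie on $\widetilde K$ near $Z$, with $|\xi-\xi'|\le2\varepsilon$. The trajectory between them stays where $\vartheta=1$, so it is a straight segment with constant $\nu$. Its action is
$$-H(x)+|\nu|\,|\xi-\xi'|\pm\big(g(x)-g(x')\big).$$
The last term is $o(b)$, because $|dg|=|\nu|\le3b$ at both ends. There are two cases.

- If $|\nu|_\eta\ge b/2$, the speed is at least $h'/2$, so $h'\le4\varepsilon$. Concavity gives $-H\le8\varepsilon b$. The action is then less than $15\varepsilon b$.
- If $|\nu|_\eta<b/2$, then
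$$\nu=\eta\,\frac{\xi-\xi'}{\sqrt{1-|\xi-\xi'|^2}}. \tag{4.3.1}$$
For fixed $b$ and $\eta\to0$, these triples converge to $\mathcal Z_0$ and their actions converge to $b$.

*Step 3: vanishing.* Fold strips to identify the Floer complex of $(\phi_HY,Y')$ with that of the graph of $\phi_H\times\mathrm{id}$ and $Y\times Y'$ in $\overline M\times M$. By (4.3.1), the graph converges smoothly near $\mathcal Z_0$ to $E\times E\times\Delta_\Sigma$. So, for small $\eta$, (F2) identifies
$$HF^{(15\varepsilon b,\,2b)}(\phi_HY,Y')$$
with the local Floer homology of the limiting pair at $\mathcal Z_0$.

There $Y'=\widetilde K\times K$. Hence the limiting pair is a product, and its factor in the variable $x'$ is $(E,\widetilde K_w)$. We place the background class used to orient the folding on the first copy of $M$, so the coefficients on this factor are those of Proposition 4.2.1. The group vanishes by the Künneth formula.

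We have $\ell(\phi_HY,Y')\le b$, so (F1) gives $\ell(\phi_HY,Y')\le15\varepsilon b$. Lemma 4.1.1(3) gives $G\in\mathcal G$ with $\ell(Y',\phi_GY)\le\varepsilon b$. Adding these inequalities finishes the proof. ∎

### 4.4 Proof–Part 2: at a simple root

By Lemma 4.1.1(1) and compactness, $y_0$ has a closed neighbourhood $O\subset\Sigma$ such that
$$(x,y)\in Y^\pm\cap(E\times O)\quad\Longrightarrow\quad x\in Z,\ y\in B. \tag{4.4.1}$$
Shrink $O$ so that $O\cap K\subset B$ and $G_0$ has no critical point in $O\setminus K$.

Choose $f:\Sigma\to[0,1]$ supported in a much smaller ball around $y_0$. Near $K$, we require $f$ to be a radial function of $q'$ with $f(y_0)=1$ and no other critical point in $\{f>0\}\cap K$. The function $f$ does not depend on $\varepsilon$.

**Proposition 4.4.1.** *Suppose $w^N$ is a simple root of $P$. For small $a>0$, with $b=2a$ and any $\eta\le b/10$, there is an autonomous $G\in\mathcal G$ with*
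$$\ell_w\big((\widetilde G\#H\#\widetilde G)\oplus af\big)\le\varepsilon a .$$

*Proof.* Put $Y^-_a=\phi_{-af}Y^-$ and $\delta=\varepsilon a/4$. Then $\ell(Y_a^-,Y^+)\le a$.

*Step 1: the homology at action $a$.* Outside $X\times\mathrm{supp}f$, the pair $(Y_a^-,Y^+)$ has no action in $(0,\frac12)$, by Lemma 4.1.1(2). For small $a$, the other intersection points are the critical points of $2u_1+af(q')$.

For $|q'|<r<|q|$ we have $q\cdot\partial_qu_1>0$. Hence the only intersection points with action in $(0,\frac12)$ form the closure of $\widetilde B\times\{y_0\}$, and their action is $a$. This set is a minimum in the $q$-directions and a maximum in the $q'$-directions. Therefore
$$HF^{(2\delta,a+2\delta)}(Y_a^-,Y^+)=H_*(\widetilde B)\otimes\mu,$$
where $\mu$ is the relative fundamental class of a disc in the $q'$-directions.

*Step 2: factorization through a disc.* Let $\kappa(q')\ge0$ be a small radial function which vanishes on a ball containing $\mathrm{supp}(f|_K)$ and has no other critical point. Let $S\subset O$ be the graph of $d\kappa$ over a slightly larger ball. Then $\partial S\cap K=\emptyset$. Put
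$$\Lambda=\{|\xi|\le2,\ \nu=0\}\times S\subset M .$$

By (4.4.1), $\Lambda$ meets $Y^+$ and $Y_a^-$ only where it is the graph of $d(g+\kappa)$ and $u_1=0$. The pair $(\Lambda,Y^+)$ has the single action value $0$, attained on $Z\times\{\kappa=0\}$. The pair $(Y_a^-,\Lambda)$ has the action values $0$ and $a$, the latter attained on $Z\times\{y_0\}$.

For small $a$, (F4) gives a product
$$HF^{(\delta,a+\delta)}(Y_a^-,\Lambda)\otimes HF^{(\delta-a,\delta)}(\Lambda,Y^+)\to HF^{(2\delta,a+2\delta)}(Y_a^-,Y^+). \tag{4.4.2}$$
Each window contains one action value, so this is the local product. By (F3), it is the product of Proposition 4.2.1(3), tensored with $\mu\cdot\mu=\mu$. Hence it is onto.

*Step 3: the effect of $H$.* We claim that, for small $b$, the Lagrangians $\phi_H^sY^+$, $0\le s\le1$, avoid a fixed neighbourhood of $\partial\Lambda$.

Otherwise, points $(\phi_H^sx,y)$ with $(x,y)\in Y^+$ would accumulate on $\partial\Lambda$ as $b\to0$. In the limit $x\in E$ and $y\in S$, so (4.4.1) gives $x\in Z$ and $y\in K$. Then $y\notin\partial S$, and the speed bound gives $|\xi(\phi_H^sx)|\le1+\varepsilon<2$. This is a contradiction.

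Inside that neighbourhood, interpolate between $H$ and the constant $-b$. We obtain a Hamiltonian $H'\le0$ on $M$ which is constant near $\partial\Lambda$ and moves $Y^+$ exactly as $H$ does. It attains its minimum $-b$ on all of $\Lambda$, so its flow fixes $\Lambda$ pointwise.

All points of $\Lambda\cap\phi_{H'}Y^+$ therefore have action $-2a$, and
$$HF^{(\delta-a,\delta)}(\Lambda,\phi_{H'}Y^+)=0 .$$
Continuation thus annihilates the second factor of (4.4.2). By (F4) and surjectivity, it annihilates the target. Now (F1) gives $\ell(Y_a^-,\phi_HY^+)\le2\delta$.

With $G$ as in Lemma 4.1.1(3), we conclude that
$$\ell\big(\phi_{-af}\phi_G^{-1}Y,\ \phi_H\phi_GY\big)\le4\delta=\varepsilon a .$$
Replace $G$ by $\widetilde G$ using (2.3.1). Since flows on different factors commute, this is the required inequality. ∎

### 4.5 End of the proof

Suppose $\sum c_i\zeta_{e_i}=0$ on $\widetilde{\mathrm{Ham}}(X)$. On an arbitrary Hamiltonian, this sum equals $\sum c_i$ times the mean value. A displaceable bump function shows that $\sum c_i=0$. So the relation holds for all Hamiltonians.

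At most one $z(e_i)$ is zero. By Theorem B, a function equal to $0$ on $Y$ and to $1$ on $X\setminus\{\rho<r_0\}$ shows that its coefficient vanishes. We may therefore assume that all $z(e_i)$ are non-zero. Choose $w_i$ as in Theorem B(1). By symmetry, it suffices to prove $c_1=0$.

Let $P\in\mathbb Z[z]$ be an integer multiple of the minimal polynomial of $z(e_1)$. Then $w_1^N$ is a simple root of $P$, and $P(w_i^N)\neq0$ for $i>1$.

Carry out the preceding constructions on each of the $m$ Lagrangian cells of $K$, obtaining discs $E_j$ and functions $f_j$. Lemma 2.2.1(2), with the twisting given by $w_1$, provides $f_0$ such that
$$\alpha:=-\zeta_\Sigma\Big(-\sum_{j=0}^mf_j\Big)>0 .$$
The number $\alpha$ does not depend on $\varepsilon$.

Now choose $\varepsilon$, then a small $a$ with $b=2a$, and then a small $\eta$. Let $H_j$ be the Hamiltonian of $E_j$, and let $G_j$ be given by Proposition 4.4.1. Put
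$$\Psi=(-a\widetilde f_0)\#(\widetilde G_1\#H_1\#\widetilde G_1)\#\cdots\#(\widetilde G_m\#H_m\#\widetilde G_m),$$
$$F=af_0\#af_1\#\cdots\#af_m .$$

By Proposition 4.4.1, (2.3.1) and subadditivity, $\ell_{w_1}(\Psi\oplus F)\le m\varepsilon a$. Also $\overline F=-a\sum f_j+O(a^2)$ uniformly. Lemma 2.3.1 gives
$$\zeta_{e_1}(\Psi)\le-\alpha a+m\varepsilon a+O(a^2). \tag{4.5.1}$$

Let $i>1$. Each factor $A$ of $\Psi$ satisfies $\ell_{w_i}(A\oplus G)\le0$ for some $G\in\mathcal G$, by (2.3.1) or because $H_j\le0$. The factors of $\overline\Psi$ satisfy the same bound, except for the $\overline H_j$, where Proposition 4.3.1 gives $32\varepsilon a$. Lemmas 2.3.1 and 2.2.1(1) therefore yield
$$-32m\varepsilon a\le\zeta_{e_i}(\Psi)\le0. \tag{4.5.2}$$

Evaluate the relation on $\Psi$, divide by $a$, and let $a\to0$. From (4.5.1) and (4.5.2),
$$|c_1|(\alpha-m\varepsilon)\le32m\varepsilon\sum_{i>1}|c_i| .$$
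Letting $\varepsilon\to0$ gives $c_1=0$. ∎

## 5 Proofs of the applications

*Proof of Theorem C.* Let $\Sigma$ be a smooth Plücker hyperplane section of $Gr(k,N)$. At $t=1$, the quantum cohomology is semisimple. Its characters are indexed by the $k$-element sets $J$ of roots of $x^N=(-1)^{k+1}$, and send Schubert classes to Schur polynomials in $J$ [ST]. Field idempotents correspond to these sets modulo multiplication by $N$-th roots of unity, and
$$z(e_J)=\Big(\sum_{x\in J}x\Big)^N .$$
By Theorem A, it suffices to show that the Galois equivariant map $e\mapsto z(e)$ is injective, and to count Galois orbits.

In case (1), an idempotent is determined by a pair $\{u,u^{-1}\}$, where $u\ne1$ is the ratio of the two elements of $J$. The number $|z(e)|=|1+u|^N$ determines this pair. Galois orbits correspond to the possible orders of $u$.

In case (2), after a common change of sign, $J$ consists of $p$-th roots of unity. Every rational relation among these roots is a multiple of their sum, so sets of equal size have distinct sums. Hence $z(e_J)$ determines $J$ up to rotation. Rotations and Galois automorphisms together form the affine group of $\mathbb F_p$. ∎

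*Proof of Theorem D.* On a monotone manifold with semisimple quantum cohomology, each difference $\zeta_e-\zeta_{e'}$ descends to $\mathrm{Ham}(X)$ and is $C^0$-continuous and Hofer Lipschitz [Kaw22, Theorem 22]. Choose one idempotent $e_i$ for each conjugacy class of eigenvalues. The differences $\zeta_{e_i}-\zeta_{e_d}$, $i<d$, are linearly independent by Theorem A. Two independent Hofer Lipschitz homogeneous quasimorphisms exclude a quasi-isometry with $\mathbb R$, as in [Kaw, proof of Theorem D]. ∎
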